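\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A short solution of the double queen Dido's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double queen Dido's problem asks for the sets in $\rn$, $N\ge2$, that have
a prescribed volume on each side of a hyperplane and the least weighted
perimeter, when the two sides and the hyperplane carry three constant weights.
Cavallina, Henrot and Sakaguchi classified its minimizers for all values of the
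parameters. We give a short proof of their theorem. The cost of the interface
is bounded below by a linear function of the two contact areas. This separates
the half-spaces, and each half is then compared with a ball. Existence,
uniqueness, Snell's law and the transition between the two types of minimizers
all follow from one inequality and its case of equality.
\end{abstract}

\section{Introduction and main result}

By De Giorgi's theorem \cite{DG}, balls are the only sets of least perimeter
for their volume. When volume and perimeter are weighted by a density, other
shapes appear; see \cite[Chapter 18]{Morgan} for an account. For piecewise
constant densities in the plane, Ca\~nete, Miranda and Vittone \cite{CMV} showed
that optimal boundaries are refracted at a discontinuity according to Snell's
law. Cavallina, Henrot and Sakaguchi \cite{CHS} posed and solved, in every
dimension, a problem of this kind with two volume constraints and a separate
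price for the interface. Their problem is the subject of this note.

Let $N\ge2$. We write $\rn_\pm=\{x\in\rn:\pm x_1>0\}$, $\Si=\{x_1=0\}$ and
$e_1=(1,0,\dots,0)$. Lebesgue measure is denoted by $|\cdot|$, the
$(N-1)$-dimensional Hausdorff measure by $\cH$, and the perimeter of $E$ in an
open set $U$ by $P(E,U)$, with $P(E)=P(E,\rn)$. For $\Om\subset\rn$ set
$\Om_\pm=\Om\cap\rn_\pm$ and $\Ga_0=\partial\Om\cap\Si$. Given
$V_\pm,\rho_\pm>0$ and $\ga\ge0$, the problem is
\begin{equation}\label{pb}
\min\bigl\{\cF(\Om)\;:\;P(\Om)<\infty,\ \ \rho_\pm|\Om_\pm|=V_\pm\bigr\},
\end{equation}
where
\[
\cF(\Om)=\rho_-P(\Om,\rn_-)+\rho_+P(\Om,\rn_+)+\ga\,\cH(\Ga_0).
\]
The main result of \cite{CHS}, stated in full as Theorem \ref{main} below, says
that every minimizer consists of two spherical domes resting on $\Si$. There is
a threshold $\ga^\star$ such that the bases of the domes have different radii
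for $\ga<\ga^\star$ (type~II) and equal radii for $\ga\ge\ga^\star$ (type~I).

The proof in \cite{CHS}, the only earlier one known to us, goes through
necessary conditions. It finds the shape of a minimizer by symmetrization,
regularity theory and analyticity, and proves existence by approximation and
compactness. It then derives Snell's law separately for the two types, and
eliminates candidates by differentiating trigonometric integrals. We verify
directly that one explicit set is optimal. The only tools are the isoperimetric
theorem, Schwarz symmetrization and traces on a hyperplane. No regularity
theory, existence argument or first variation is needed.

The idea is the following. If $a_\pm$ are the areas along which $\Om_\pm$ touch
$\Si$, then
\[
\ga\,\cH(\Ga_0)\ge t\,(a_--a_+)\qquad\text{for }0\le t\le\ga .
\]
With the right-hand side in place of the left, $\cF$ becomes the sum of the
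energies of two independent liquid drops on a wall, and for
$t=\min\{\ga,\ga^\star\}$ nothing is lost. Such linear lower bounds are a
standard device, in the spirit of the paired calibrations of Lawlor and Morgan
\cite{LM}. That the optimal drop is a dome is classical: see
\cite[Theorem 19.21]{Maggi}, the early work of Gonzalez \cite{Gonzalez} on
sessile drops, and the proof by the ABP method due to Pascale and Pozzetta
\cite{PP}. We prove this fact here too, by completing the drop with a piece of
a ball. Completion is an old idea, and it is used in
\cite[Theorem 2.2 and Lemma 3.1]{CHS}, where the ball is determined by a base
and a volume. We determine it by a base and an angle, and then H\"older's
inequality replaces all optimization over angles.

Section \ref{sec:domes} recalls the three tools and proves the inequality in a
half-space. Section \ref{sec:candidates} defines the candidate minimizers and
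the threshold. Section \ref{sec:main} states and proves the classification.

\section{A geometrical property of spherical domes}\label{sec:domes}

\subsection{Some preliminary facts}

We identify $\Si$ with $\mathbb R^{N-1}$, call its balls \emph{discs}, and
regard the slice $E^s=\{x':(s,x')\in E\}$ of a set $E\subset\rn$ as a subset of
$\Si$. In the following standard results, $E$ is measurable and
$0<|E|<\infty$.

\begin{itemize}
\item[(A)] \emph{Isoperimetric theorem} (\cite{DG}, \cite[Chapter 14]{Maggi}).
If $B$ is a ball of radius $1$, then $P(E)\ge N|B|^{1/N}|E|^{1-1/N}$. Equality
holds only if $E$ is a ball up to a null set.

\item[(B)] \emph{Schwarz symmetrization} (\cite[Theorem 19.11]{Maggi}). Let
$P(E)<\infty$, and let $E^*$ be obtained by replacing each slice of $E$ with
the disc of the same measure centered at the origin. Then $|E^*|=|E|$ and
$P(E^*)\le P(E)$. If $P(E^*)=P(E)$, then almost every slice of $E$ is a disc,
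possibly empty, up to an $\cH$-null set.

\item[(C)] \emph{Traces} (\cite[Chapter 2]{Giusti}, \cite[Chapter 3]{AFP}). Let
$P(E,\rn_\pm)<\infty$. There are sets $T_\pm=T_\pm(E)\subset\Si$ of finite
measure such that $\cH(E^s\sd T_\pm)\to0$ as $s\to0^\pm$ outside a null set of
values of $s$. Moreover,
\[
P(E)=P(E,\rn_-)+P(E,\rn_+)+\cH(T_-\sd T_+).
\]
\end{itemize}

Near a point of $\Si\setminus\partial\Om$ the indicator function of $\Om$ is
constant, so the two traces of $\Om$ agree almost everywhere there. Hence every
competitor in \eqref{pb} satisfies
\begin{equation}\label{interface}
\cH(\Ga_0)\ge\cH\bigl(T_-(\Om)\sd T_+(\Om)\bigr).
\end{equation}

\subsection{The inequality in a half-space}

For $\la\in(-1,1)$, let $K_\la$ be the part in $\rn_+$ of the open unit ball
centered at $-\la e_1$. For a set $E\subset\rn_+$ of finite volume and
perimeter, put
\[
J_\la(E)=P(E,\rn_+)-\la\,\cH(T_+(E))=P(E)-(1+\la)\,\cH(T_+(E)).
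\]
The two expressions agree by (C).

\begin{lemma}\label{dome}
If $E\subset\rn_+$ has finite perimeter and $0<|E|<\infty$, then
\begin{equation}\label{cap}
J_\la(E)\ge N|K_\la|^{1/N}|E|^{1-1/N}.
\end{equation}
Equality holds if and only if $E=RK_\la+z$ up to a null set, for some $R>0$
and $z\in\Si$.
\end{lemma}

\begin{proof}
Let $B$ be the open unit ball centered at $-\la e_1$, and write $K=K_\la$,
$K'=B\cap\rn_-$, $D=B\cap\Si$ and $T=T_+(E)$. The divergence theorem for the
field $x+\la e_1$, on $K$ and on $K'$, gives
\begin{equation}\label{div}
N|K|=P(K,\rn_+)-\la\,\cH(D),\qquad N|K'|=P(K',\rn_-)+\la\,\cH(D).
\end{equation}
The first identity is equality in \eqref{cap} for $K$. Since \eqref{cap} is
invariant under dilations and under translations along $\Si$, equality holds
for every $RK+z$.

If $\cH(T)=0$, then $J_\la(E)=P(E)$, and \eqref{cap} holds strictly by (A),
because $|B|>|K|$. After a dilation we may therefore assume that
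$\cH(T)=\cH(D)$.

Suppose first that $T=D$. Both traces of $E\cup K'$ are then equal to $D$.
Using (C) and \eqref{div}, then (A), and then H\"older's inequality for sums of
two terms, we get
\begin{align*}
J_\la(E)+N|K'|&=P(E\cup K')\\
&\ge N\bigl(|K|+|K'|\bigr)^{1/N}\bigl(|E|+|K'|\bigr)^{1-1/N}\\
&\ge N|K|^{1/N}|E|^{1-1/N}+N|K'|.
\end{align*}
This is \eqref{cap}. In the case of equality, $E\cup K'$ is a ball by (A). This
ball has the same part in $\rn_-$ as $B$, so it is $B$, and $E=K$ up to a null
set.

In general, the slices of $E^*$ are centered discs whose measures tend to
$\cH(T)=\cH(D)$ as in (C), so $T_+(E^*)=D$. By (B),
\[
J_\la(E)-J_\la(E^*)=P(E)-P(E^*)\ge0,
\]
and \eqref{cap} for $E$ follows from \eqref{cap} for $E^*$. If equality holds
for $E$, then $P(E)=P(E^*)$, so by (B) and (C) the set $T$ is an $L^1$ limit of
discs. Their radii converge to that of $D$. Their centers are bounded, because
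any two discs close enough to $T$ in $L^1$ intersect. Thus $T$ is a translate
of $D$ up to a null set, and the previous case applies to a translate of $E$.
\end{proof}

\section{The two types of candidate minimizers}\label{sec:candidates}

Let $\rho_0=\min\{\rho_-,\rho_+\}$. For $|t|<\rho_0$ consider the two domes
\[
C_\pm(t)=\Bigl\{x\in\rn_\pm\;:\;
\Bigl|x+\frac{t}{\rho_\pm}R_\pm e_1\Bigr|<R_\pm\Bigr\},
\]
where the radii $R_\pm=R_\pm(t)$ are fixed by $\rho_\pm|C_\pm(t)|=V_\pm$. Thus
$C_+(t)=R_+K_{t/\rho_+}$, and $C_-(t)$ is the mirror image in $\Si$ of
$R_-K_{-t/\rho_-}$. We denote the radii of their bases by $r_\pm(t)$ and set
\[
\Om_t=\overline{C_-(t)\cup C_+(t)}.
\]
Let $\alpha,\beta\in(0,\pi)$ be the angles that the outer normals of the left
and right spheres make with $e_1$ along $\Si$. Then $r_-=R_-\sin\alpha$,
$r_+=R_+\sin\beta$ and
\begin{equation}\label{snell}
\rho_-\cos\alpha=t=\rho_+\cos\beta .
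\end{equation}
So the sets $\Om_t$ are exactly the pairs of domes about the $x_1$-axis that
have the prescribed volumes and obey Snell's law. These are the candidates of
\cite[Lemma 4.7]{CHS}.

\begin{lemma}\label{threshold}
The ratio $r_-(t)/r_+(t)$ is strictly decreasing on $(-\rho_0,\rho_0)$ and
equals $1$ at exactly one point $\ga^\star$. The sign of $\ga^\star$ is that of
$V_-/\rho_--V_+/\rho_+$.
\end{lemma}

\begin{proof}
The dilate of $K_\la$ whose base has radius $1$ is
\[
\{x\in\rn_+\;:\;|x|^2+2kx_1<1\},\qquad k=\la/\sqrt{1-\la^2}.
\]
As $\la$ goes from $-1$ to $1$, the number $k$ increases from $-\infty$ to
$+\infty$, and these sets shrink strictly from $\rn_+$ to the empty set. Their
volume $m(\la)$ is therefore continuous and strictly decreasing from $+\infty$
to $0$. Since $V_\pm/\rho_\pm=r_\pm(t)^N\,m(\pm t/\rho_\pm)$, we have
\[
\left(\frac{r_-(t)}{r_+(t)}\right)^N
=\frac{V_-/\rho_-}{V_+/\rho_+}\cdot\frac{m(t/\rho_+)}{m(-t/\rho_-)} .
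\]
The last quotient is continuous and strictly decreasing, and equals $1$ at
$t=0$. As $t\to\rho_0$, either its numerator tends to $0$ or its denominator
tends to $+\infty$, so it tends to $0$. Likewise it tends to $+\infty$ as
$t\to-\rho_0$. The lemma follows.
\end{proof}

Consequently $\Om^\star:=\Om_{\ga^\star}$ is the only candidate of type~I, and
$\ga^\star$ is the threshold defined in \cite{CHS}. All other $\Om_t$ are of
type~II.

\section{Proof of the main result}\label{sec:main}

After a reflection in $\Si$ we may assume that $V_-/\rho_-\ge V_+/\rho_+$, so
that $\ga^\star\ge0$. The following is \cite[Theorem 5.1]{CHS}, with the
allowed translations and the minimum value made explicit.

\begin{theorem}\label{main}
Let $\ga\ge0$ and $\rho_\pm,V_\pm>0$, with $V_-/\rho_-\ge V_+/\rho_+$. Problem
\eqref{pb} has a minimizer, which is unique up to null sets and suitable
translations. It is
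\begin{itemize}
\item[\rm(i)] the type~{\rm II} set $\Om_\ga$, if $\ga<\ga^\star$;
\item[\rm(ii)] the type~{\rm I} set $\Om_{\ga^\star}=\Om^\star$, if
$\ga=\ga^\star$;
\item[\rm(iii)] the same set $\Om^\star$, if $\ga>\ga^\star$.
\end{itemize}
More precisely, let $t=\min\{\ga,\ga^\star\}$, and evaluate $C_\pm$, $R_\pm$
and $r_\pm$ at $t$. The minimum of \eqref{pb} is
\[
M=N\left(\frac{V_-}{R_-}+\frac{V_+}{R_+}\right).
\]
It is attained by the sets
\begin{equation}\label{family}
\overline{(C_-+z_-)\cup(C_++z_+)},\qquad z_\pm\in\Si,
\end{equation}
where $|z_--z_+|\le r_--r_+$ if $\ga>0$, and $z_\pm$ are arbitrary if $\ga=0$.
Every minimizer coincides with one of these sets up to a null set.
\end{theorem}

\begin{proof}
Let $\Om$ be any competitor, with traces $T_\pm$, and let $a_\pm=\cH(T_\pm)$.
Write
\begin{equation}\label{split}
\begin{split}
\cF(\Om)={}&\bigl[\rho_-P(\Om,\rn_-)+ta_-\bigr]
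+\bigl[\rho_+P(\Om,\rn_+)-ta_+\bigr]\\
&+\bigl[\ga\,\cH(\Ga_0)-t(a_--a_+)\bigr].
\end{split}
\end{equation}
Apply Lemma \ref{dome} to the mirror image of $\Om_-$ with $\la=-t/\rho_-$, and
to $\Om_+$ with $\la=t/\rho_+$. Since
$|\Om_\pm|=V_\pm/\rho_\pm=R_\pm^N|K_{\pm t/\rho_\pm}|$, the first two brackets
are at least $NV_-/R_-$ and $NV_+/R_+$, respectively. Both bounds are attained
if and only if, up to null sets,
\begin{equation}\label{halves}
\Om_\pm=C_\pm+z_\pm\quad\text{for some }z_\pm\in\Si .
\end{equation}
The third bracket is nonnegative, because $0\le t\le\ga$ and
$\cH(\Ga_0)\ge|a_--a_+|$ by \eqref{interface}. Hence $\cF(\Om)\ge M$, with
equality if and only if \eqref{halves} holds and the third bracket vanishes.

Assume \eqref{halves}, so that $T_\pm$ are the discs with centers $z_\pm$ and
radii $r_\pm$. Either $t=\ga$, or $t=\ga^\star$ and then $a_-=a_+$. In both
cases $t(a_--a_+)=\ga(a_--a_+)$. By \eqref{interface}, the third bracket is
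therefore at least
\[
\ga\bigl(\cH(T_-\sd T_+)-(a_--a_+)\bigr)=2\ga\,\cH(T_+\setminus T_-).
\]
It equals this quantity when $\Om$ is the closed set \eqref{family}, since then
$\Ga_0$ is $T_-\sd T_+$ up to the rims of the discs. The quantity vanishes if
and only if $\ga=0$ or $|z_--z_+|\le r_--r_+$.

Finally, $r_-\ge r_+$ by Lemma \ref{threshold}, since $t\le\ga^\star$. So the
choice $z_\pm=0$ is always allowed, and $\cF(\Om_t)=M$. Thus $M$ is the
minimum, and the minimizers are as described. Parts (i)--(iii) are the cases
$t=\ga<\ga^\star$ and $t=\ga^\star$.
\end{proof}

\end{document}
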